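\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{The Havet--Yu conjecture for total labelings with large separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(p,1)$-total labeling of a graph assigns integers to its vertices and edges so that adjacent vertices get different labels, adjacent edges get different labels, and the labels of a vertex and an incident edge differ by at least $p$. Generalizing the Total Coloring Conjecture, Havet and Yu conjectured that every graph of maximum degree $\Delta$ has such a labeling of span at most $\Delta+2p-1$. This is easy for $p\geq\Delta$, but for $p=c\Delta$ with $0<c<1$ the known general bounds exceed the conjectured one by a term linear in $\Delta$. We prove the conjecture for all graphs of sufficiently large maximum degree and all $p\geq\Delta^{9/10}$. For $\Delta^{9/10}\leq p\leq0.46\Delta$ we obtain span $\Delta+2p-2$, which is best possible.
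\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a positive integer $p$, a \emph{$(p,1)$-total labeling} of $G$ is a map $f:V(G)\cup E(G)\to\Z$ which is a proper coloring of the vertices, is a proper coloring of the edges, and satisfies $|f(v)-f(e)|\geq p$ whenever $v\in e$. Its \emph{span} is $\max f-\min f$, and the least possible span is denoted by $\lambda_p^T(G)$. Thus $\lambda_1^T(G)+1$ is the total chromatic number. The case $p=2$ comes from frequency assignment and was studied by Whittlesey, Georges and Mauro \cite{WGM}. The general notion is due to Havet and Yu, who proposed the following.

\begin{conjecture}[\cite{HY}]\label{conj}
Every graph $G$ of maximum degree $\Delta$ satisfies $\lambda_p^T(G)\leq\Delta+2p-1$ for all $p\geq1$.
\end{conjecture}

A vertex whose label is far from both ends of the range excludes $2p-1$ labels from its edges. If it has degree $\Delta$, then the conjectured bound leaves it just one label to spare.

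For $p=1$, Conjecture \ref{conj} is the Total Coloring Conjecture of Behzad and Vizing. Molloy and Reed \cite{MR} proved this case up to an additive constant, and Chen, Folz and Shan \cite{CFS} recently proved it for large $\Delta$. For $p\geq2$, much of the work concerns sparse graphs, such as planar graphs \cite{BMR}, graphs of small maximum average degree \cite{MoRa}, and $1$-planar graphs with $\Delta\geq8p+2$ \cite{ZNY}. For arbitrary graphs, Havet and Yu \cite{HY} showed that $\lambda_p^T(G)\leq2\Delta+p-1$, which gives the conjecture for $p\geq\Delta$. Labeling the vertices first and then coloring the edges from lists gives $\lambda_p^T(G)\leq\chi'_\ell(G)+4p-3$, where $\chi'_\ell$ is the list chromatic index (see \cite{LLW}). This is $\Delta+4p+o(\Delta)$ by a theorem of Kahn \cite{Kahn}. To our knowledge, the conjecture was not known even asymptotically for $p=c\Delta$ with any fixed $0<c<1$.

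We prove the exact bound for all but $\Delta^{9/10}$ values of $p$, with no restriction on the number of vertices.

\begin{theorem}\label{main}
There is a constant $\Delta_0$ such that for all integers $\Delta\geq\Delta_0$ and $p\geq\Delta^{9/10}$, every graph $G$ of maximum degree at most $\Delta$ satisfies
$$\lambda_p^T(G)\leq\Delta+2p-1.$$
If in addition $p\leq0.46\Delta$, then $\lambda_p^T(G)\leq\Delta+2p-2$.
\end{theorem}

\begin{remark}
The second bound is attained by $K_{\Delta+1}$. Indeed, if only $\Delta+2p-2$ labels are available, then a vertex of degree $\Delta$ must get one of the first $p-1$ or last $p-1$ of them, and $2(p-1)<\Delta+1$.
\end{remark}

\begin{remark}
We do not settle Conjecture \ref{conj} for $2\leq p<\Delta^{9/10}$. However, $\lambda_p^T$ is nondecreasing in $p$, so Theorem \ref{main} gives $\lambda_p^T(G)\leq\Delta+2p+2\Delta^{9/10}$ for all $p$ and all $\Delta\geq\Delta_0$. Hence the conjecture holds asymptotically, uniformly in $p$.
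\end{remark}

\noindent\textbf{Proof outline:} Suppose first that $p\leq0.46\Delta$. We cut the range of labels into short intervals and distribute the edges at random among bipartite graphs, one for each interval. Most vertices must use every label available to them, so their degrees in these graphs have to be exactly right. To arrange this, we give a small random set of vertices, the \emph{reservoir}, labels near the ends of the range, where each excludes only about $p$ labels. Edges to the reservoir can then be moved to correct all the degrees (Section \ref{sec:completion}). Random partitions into sparse subgraphs, together with small vertex sets used to complete matchings, were employed by Ferber, Long and Sudakov \cite{FLS}. Ferber, Jain and Sudakov \cite{FJS} combined them with a reserved bipartite graph which absorbs the leftover edges. The probabilities in our random partition come from a fractional version of the problem, which we solve in Section \ref{sec:fractional}.

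For $p>0.46\Delta$, most vertices can be labeled near the ends of the range. Each remaining vertex sees some low and some high edge labels, and the number of low ones determines its own label up to an additive $1$. We make these labels proper using the theorem of Deng and Qiu \cite{DQ} which settled the 1-2 Conjecture.

\section{Auxiliary results}

\subsection{Probabilistic tools}

We use the following standard forms of Chernoff's inequality and the Lov\'asz Local Lemma (see \cite{AS}).

\begin{lemma}\label{chernoff}
If $X$ is a sum of independent indicator variables with $\E X\leq M$, and $0<a\leq M$, then $\Pr[|X-\E X|\geq a]\leq2e^{-a^2/(3M)}$.
\end{lemma}

\begin{lemma}\label{lll}
Attach independent random variables to the vertices and edges of a graph of maximum degree $\Delta\geq4$. For each vertex $v$, let $\mathcal E_v$ be an event determined by the variables of $v$, its neighbors and its incident edges. If $\Pr[\mathcal E_v]\leq\Delta^{-3}$ for all $v$, then with positive probability no $\mathcal E_v$ occurs.
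\end{lemma}

\subsection{Coloring tools}

A graph of maximum degree $D$ has a proper edge-coloring with $D+1$ colors (Vizing), and with $D$ colors if it is bipartite (K\"onig). We also need a list version of the latter fact, and a criterion for the existence of subgraphs with prescribed degrees.

\begin{theorem}[Borodin, Kostochka and Woodall \cite{BKW}]\label{bkw}
If each edge $uv$ of a bipartite graph has a list of at least $\max\{\deg(u),\deg(v)\}$ colors, then the edges can be properly colored from their lists.
\end{theorem}

\begin{theorem}[Lov\'asz; see \cite{HHKL}]\label{factor}
Let $g<h$ be integer functions on $V(G)$ with $h\geq0$. Suppose that for every $S\subseteq V(G)$,
$$\sum_{v\notin S}\max\{0,g(v)-\deg_{G-S}(v)\}\leq\sum_{v\in S}h(v).$$
Then $G$ has a spanning subgraph $H$ with $g\leq\deg_H\leq h$.
\end{theorem}

This is usually stated for $g\geq0$, and our form follows by deleting the vertices with $h(v)=0$. The next lemma is due to Deng and Qiu, as is the idea of proving it with independent sets of maximum weight. We include a short proof.

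\begin{lemma}[\cite{DQ}]\label{onetwo}
For every graph $G$ and integers $(a_v)_{v\in V(G)}$, there are a spanning subgraph $H$ and a proper vertex coloring $\varphi:V(G)\to\Z$ of $G$ such that $\varphi(v)-a_v-\deg_H(v)\in\{0,1\}$ for all $v$.
\end{lemma}

\begin{proof}
Consider the integers $q\geq\min_va_v$ in increasing order. At step $q$, give each uncolored vertex $v$ with $a_v\leq q$ the weight $q-a_v$. Among these vertices choose an independent set $U_q$ of maximum weight, and set $\varphi=q$ on $U_q$. Eventually every vertex is colored. Put $h(v)=\varphi(v)-a_v$. It suffices to check the condition of Theorem \ref{factor} with $g=h-1$.

Fix $S$. For $v\notin S$, let $r(v)$ be the number of neighbors $u\notin S$ of $v$ with $\varphi(u)>\varphi(v)$. Let $P_q$ consist of the vertices $v\notin S$ which satisfy $a_v+r(v)+1\leq q<\varphi(v)$ and have no neighbor in $U_q\setminus S$. The last requirement rules out at most $\deg_{G-S}(v)-r(v)$ values $q<\varphi(v)$. Hence $v$ lies in at least $h(v)-1-\deg_{G-S}(v)$ of the sets $P_q$.

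Build a maximal independent set $J\subseteq P_q$ greedily, in increasing order of $\varphi$. Every vertex of $P_q\setminus J$ has a neighbor in $J$ of smaller color, so
$$|P_q|\leq\sum_{v\in J}(r(v)+1)\leq\sum_{v\in J}(q-a_v)\leq\sum_{v\in U_q\cap S}h(v).$$
The last inequality holds because $(U_q\setminus S)\cup J$ was a candidate at step $q$. Summing over $q$ gives the required condition.
\end{proof}

\subsection{Blocks and buffers}\label{sec:blocks}

For the rest of this section, and in Section \ref{sec:fractional}, we assume that $\Delta$ is large, that $G$ is $\Delta$-regular, and that $\Delta^{9/10}\leq p\leq0.46\Delta$. Let $0<\eps<10^{-4}$ be a sufficiently small absolute constant. All estimates are uniform in $p$, and the constants in $O(\cdot)$ do not depend on $\eps$. Set
$$L=\Delta+2p-1,\qquad\tau=p/\Delta,\qquad m=\lceil\Delta^{0.33}\rceil,\qquad b=L/m,\qquad d=\Delta/b,\qquad k=\lceil\log^2\Delta\rceil,$$
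$$t=\lceil\tau d\rceil,\qquad s=\lceil\eps\tau d\rceil,\qquad\rho=\eps\tau^2,\qquad z=d-m+2t+201,\qquad W=\rho d-z.$$
Thus $d$ and $\tau d$ are $\Delta$ and $p$ measured in units of $b$, and $\rho$ will be the density of the reservoir. Since $m=(1+2\tau)d-1/b$ and $\tau^3m\geq\Delta^{0.03}$, we have
\begin{equation}\label{params}
201\leq z\leq204,\qquad 1/W=o(\tau),\qquad\rho s\to\infty,\qquad m>4t+4s+100.
\end{equation}

Our labels are $0,\dots,L-1$. For $j\in\Z_m=\{0,\dots,m-1\}$, \emph{block} $j$ is the set $I_j$ of labels in $[jb,(j+1)b)$. Any $r$ cyclically consecutive blocks contain $rb\pm2$ labels. Split each $I_j$ into \emph{cells} $I_{j,1},\dots,I_{j,k}$ of size $b/k\pm2$. The first $t+s$ blocks are \emph{bottom} blocks, the last $t+s$ are \emph{top} blocks, and the others are \emph{middle} blocks. There are at least $m/2$ middle blocks.

For $x\in\Z_m$, let $\cF_x$ be the set of blocks at cyclic distance more than $t+100$ from $x$, so that $|\cF_x|=d-z$. Let $\cB_x$, the \emph{buffer} of $x$, be the set of the $204$ blocks whose cyclic distance from $x$ lies in $[t-1,t+100]$.

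\begin{lemma}\label{buffer}
For every label $c\in I_x$, there are disjoint sets $Z^\lo(c),Z^\hi(c)$ of labels from the blocks of $\cB_x$ such that:
\begin{enumerate}
\item together with the blocks of $\cF_x$ they contain exactly $\Delta$ labels, all differing from $c$ by at least $p$;
\item $Z^\lo(c)$ avoids the bottom blocks and $Z^\hi(c)$ avoids the top blocks;
\item each of them has size at least $0.48zb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactly $\Delta$ labels have cyclic distance at least $p$ from $c$ modulo $L$. As $(t-1)b<p\leq tb$, they include all the blocks of $\cF_x$, and the rest of them form a set $Z$ of size $zb\pm2$ inside the buffer. The buffer consists of two runs of $102$ blocks, separated on both sides by more than $t+s$ blocks. Hence the bottom blocks contain at most $102b+2\leq0.51|Z|$ labels of $Z$, and so do the top blocks. Put the former labels in $Z^\hi(c)$ and the latter in $Z^\lo(c)$, and distribute the other labels of $Z$ so that both sets have size at least $0.49|Z|$.
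\end{proof}

\subsection{Completion}\label{sec:completion}

We now describe an approximate structure from which an exact labeling can be obtained.

\begin{definition}\label{good}
A \emph{scheme} for $G$ consists of:
\begin{itemize}
\item a partition $V(G)=T\cup R^\lo\cup R^\hi$, where $R=R^\lo\cup R^\hi$ is called the reservoir;
\item a \emph{home block} $x(v)$ for each vertex, which is among the first $s$ blocks if $v\in R^\lo$ and among the last $s$ blocks if $v\in R^\hi$;
\item a set $X(r)\subseteq\Z_m$ for each $r\in R$, such that the buffers $\cB_x$ with $x\in X(r)$ are pairwise disjoint (we denote their union by $Q(r)$);
\item a partition of $E(G)$ into bipartite graphs $G_{j,i}$, one for each cell $I_{j,i}$.
\end{itemize}
An edge $vr$ with $v\in T$ and $r\in R$ is \emph{flexible} if $x(v)\in X(r)$. The scheme is \emph{good} if the following hold.
\begin{enumerate}[(G1)]
\item Every vertex has at most $b-2$ neighbors with any given home block.
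\item Every $r\in R$ has degree at most $|I_{j,i}|$ in $G_{j,i}$. This degree is zero if $j\in Q(r)$, if $r\in R^\lo$ and $j$ is a bottom block, or if $r\in R^\hi$ and $j$ is a top block.
\item Every $v\in T$ has degree zero in $G_{j,i}$ for $j\notin\cF_{x(v)}$. For $j\in\cF_{x(v)}$, its \emph{surplus} $S_{j,i}(v)=\deg_{G_{j,i}}(v)-|I_{j,i}|$ is nonnegative. Its surpluses in the bottom blocks sum to at most $0.48zb$, and so do those in the top blocks.
\item Let $v\in T$ and $j\in\cF_{x(v)}$. Unless $j$ is a bottom block, $G_{j,i}$ has at least $S_{j,i}(v)$ flexible edges from $v$ to $R^\lo$. Unless $j$ is a top block, it has at least $S_{j,i}(v)$ flexible edges from $v$ to $R^\hi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{completion}
If $G$ has a good scheme, then $\lambda_p^T(G)\leq\Delta+2p-2$.
\end{proposition}

\begin{proof}
By (G1), we can greedily choose labels $f(v)\in I_{x(v)}$ which differ on adjacent vertices. For $v\in T$ and $*\in\{\lo,\hi\}$, write $Z^*_v=Z^*(f(v))$. Since $v$ has degree $\Delta$, Lemma \ref{buffer} shows that its surpluses sum to $|Z_v^\lo|+|Z_v^\hi|$.

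For each $v\in T$, $j\in\cF_{x(v)}$ and $i\in[k]$, remove $S_{j,i}(v)$ flexible edges at $v$ from $G_{j,i}$. By (G4), we can take edges to $R^\lo$ in the top blocks, edges to $R^\hi$ in the bottom blocks, and any mixture of the two in the middle blocks. By (G3) and the third part of Lemma \ref{buffer}, we can therefore arrange that exactly $|Z_v^*|$ of the edges removed at $v$ go to $R^*$, for both values of $*$. A flexible edge has only one end in $T$, so the choices at different vertices do not interfere.

What remains of $G_{j,i}$ is bipartite with maximum degree at most $|I_{j,i}|$. Color it properly with the labels of $I_{j,i}$, using K\"onig's theorem.

For $x\in\Z_m$, let $H_x^*$ be the bipartite graph of removed edges between $R^*$ and the vertices of $T$ with home block $x$. In this graph, such a vertex $v$ has degree $|Z_v^*|>b$, while the vertices of $R^*$ have degree less than $b$ by (G1). By Theorem \ref{bkw}, we can color $H_x^*$ properly so that the edges at each such $v$ get labels from $Z_v^*$.

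Every edge now has a label. By Lemma \ref{buffer}, the edges at $v\in T$ have distinct labels, all differing from $f(v)$ by at least $p$. Consider $r\in R^*$. It has edges in $H_x^*$ only if $x\in X(r)$, and their labels lie in $\cB_x$. These buffers are pairwise disjoint, and no other edge at $r$ uses them, by (G2). So the edges at $r$ have distinct labels. Finally, if $r\in R^\lo$, then $f(r)<sb$ and no edge at $r$ has its label in a bottom block, so these labels exceed $f(r)$ by more than $tb\geq p$. The case $r\in R^\hi$ is symmetric.
\end{proof}

\subsection{A fractional solution}

Each vertex of $T$ will receive a random \emph{position} $y$, and the block of an edge inside $T$ will be chosen according to the positions of its ends. In the next proposition, $D_j^*(y)$ is the proportion of block $j$ that a vertex at position $y$ leaves for its edges to $R^*$. Property (F5) says that the reservoir can meet these demands with room to spare. The proof is given in Section \ref{sec:fractional}.

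\begin{proposition}\label{fractional}
There are a probability space $\Omega$, a map $x:\Omega\to\Z_m$, a randomized rule assigning to each $(y,y')\in\Omega^2$ a block of $\cF_{x(y)}\cap\cF_{x(y')}$, and functions $D_j^\lo,D_j^\hi:\Omega\to[0,1]$ for $j\in\Z_m$, with the following properties. Here $D_j=D_j^\lo+D_j^\hi$, the point $y\in\Omega$ is arbitrary, $Y$ is a random point of $\Omega$, and $*\in\{\lo,\hi\}$.
\begin{enumerate}[(F1)]
\item $\Pr[x(Y)=j]\leq1/((1-\rho)m)$ for all $j$.
\item If $j\notin\cF_{x(y)}$, then $D_j(y)=0$. If $j\in\cF_{x(y)}$, then $D_j(y)\geq\rho/3$, and each of the pairs $(y,Y)$ and $(Y,y)$ is assigned block $j$ with probability $(1-D_j(y))/((1-\rho)d)$.
\item $\sum_jD_j^*(y)=W/2$. We have $D_j^\lo(y)=0$ for bottom blocks and $D_j^\hi(y)=0$ for top blocks, and $D_j^*(y)\geq D_j(y)/100$ in all other cases. The sum of $D_j(y)$ over the bottom blocks is at most $0.47W$, and so is the sum over the top blocks.
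\item $\Z_m$ can be split into $O(1)$ intervals on each of which $j\mapsto D_j^*(y)$ is constant.
\item $\E D_j^*(Y)\leq(1-\tau/200)\rho/2$ for all $j$.
\end{enumerate}
\end{proposition}

\subsection{Random partitioning}

\begin{lemma}\label{partition}
The graph $G$ has a good scheme.
\end{lemma}

\begin{proof}
We first choose the distribution of the sets $X(r)$. Let $n=\lfloor W/10^{12}\rfloor$, and take $\lfloor m/n\rfloor$ elements of $\Z_m$ at pairwise cyclic distance at least $n$. A buffer meets at most $204^2$ buffers, so we can greedily select a set $X_0$ of at least $m/(10^5n)$ of these elements whose buffers are pairwise disjoint. Obtain $X$ by translating $X_0$ by a uniformly random element of $\Z_m$ and then keeping each element independently with probability $1/2$. Let $Q=\bigcup_{x\in X}\cB_x$ and $\kappa=|X_0|/(2m)$. Then $|Q|=o(m)$ and $10^6/W\leq\kappa=O(1/W)$. Moreover,
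\begin{equation}\label{X}
\Pr[j\in Q]=204\kappa\ \text{ for all }j,\qquad\Pr[x\in X,\ j\notin Q]\geq\kappa/2\ \text{ for all }x\text{ and }j\in\cF_x.
\end{equation}
Both statements hold because $\Pr[x\in X]=\kappa$ and each block lies in the buffer of at most one element of the translate.

Put $q^*(y,X)=\frac2W\sum_{j\in Q}D_j^*(y)$. The set $Q$ is a union of $204$ translates of $X$, each of which has at most $a/n+1$ elements in any interval of length $a$. By (F3) and (F4), it follows that $\sum_{j\in Q}D_j^*(y)=O(W/n+1)=O(1)$. Thus $q^*=O(1/W)$ always, and $\E_Xq^*=204\kappa$ by \eqref{X}. Consequently, for all $y$ and $j$,
\begin{equation}\label{cancel}
\E_X\left[\frac{\mathbf 1[j\notin Q]}{1-q^*(y,X)}\right]=1-\Pr[j\in Q]+\E_Xq^*+O(W^{-2})=1+O(W^{-2}).
\end{equation}

Now make the following choices independently for each vertex. Put it in $T$, $R^\lo$ or $R^\hi$ with probabilities $1-\rho$, $\rho/2$ and $\rho/2$. A vertex $v\in T$ gets a random position $y_v\in\Omega$ and the home block $x(y_v)$. A vertex $r\in R$ gets a uniformly random home block among the $s$ allowed ones, and an independent copy $X(r)$ of $X$. Every vertex also gets a uniformly random string in $\{0,1\}^k$.

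Fix an ordering of the two ends of each edge. Given the choices at the vertices, each edge independently chooses a block $j$, as follows.
\begin{itemize}
\item An edge $uv$ inside $T$ applies the rule of Proposition \ref{fractional} to $(y_u,y_v)$.
\item An edge $vr$ with $v\in T$ and $r\in R^*$ chooses $j\notin Q(r)$ with probability $\dfrac{2D_j^*(y_v)}{W(1-q^*(y_v,X(r)))}$.
\item An edge $rr'$ inside $R$ chooses uniformly among the middle blocks outside $Q(r)\cup Q(r')$. There are at least $m/3$ of these.
\end{itemize}
The edge also chooses $i\in[k]$ uniformly among the coordinates in which the strings of its ends differ (or among all coordinates if the strings are equal), and is put in $G_{j,i}$. If adjacent vertices have different strings, then each $G_{j,i}$ is bipartite. All the degrees which (G2) and (G3) require to be zero are zero by construction.

Fix a vertex and condition on its own choices. The outcomes at its $\Delta$ edges and their other ends are then independent, and for each edge the index $i$ is uniform and independent of $j$. We compute the relevant expectations. By (F1), the expected number of neighbors with a given home block is at most
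$$\Delta\left(\frac1m+\frac\rho{2s}\right)\leq b\left(\frac\Delta L+\frac\tau2\right)\leq b\left(1-\frac\tau2\right).$$
If the vertex lies in $R^*$, then by (F5) and \eqref{params} its expected degree in $G_{j,i}$ is at most
$$\frac\Delta k\left(\frac{2\E D_j^*(Y)}W\big(1+O(1/W)\big)+\frac{3\rho}m\right)\leq\frac bk\left(1-\frac\tau{200}+3\rho+o(\tau)\right)\leq\frac bk\left(1-\frac\tau{400}\right).$$
Suppose that the vertex is $v\in T$, and let $j\in\cF_{x(v)}$. Write $D_j=D_j(y_v)$ and $\mu_j=bD_j/(kW)$. By (F2) and \eqref{cancel}, the expected degree of $v$ in $G_{j,i}$ is
$$\frac bk\left(1-D_j+D_j\frac{\rho d}W\big(1+O(W^{-2})\big)\right)=\frac bk+(z+o(1))\mu_j.$$
If $D_j^*(y_v)>0$, then by \eqref{X} and (F3) the expected number of flexible edges of $G_{j,i}$ from $v$ to $R^*$ is at least
$$\frac\Delta k\cdot\frac\rho2\cdot\frac{2D_j^*(y_v)}W\cdot\frac\kappa2\geq5000\mu_j.$$

Let $\mathcal E_v$ be the event that $v$ has the same string as a neighbor, or that one of the $O(mk)$ counts above differs from its conditional expectation by at least $\sqrt b\log\Delta$. All these expectations are at most $b$, so $\Pr[\mathcal E_v]=\Delta^{-\omega(1)}$ by Lemma \ref{chernoff}. By Lemma \ref{lll}, there is an outcome in which no $\mathcal E_v$ occurs.

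By (F2) we have $\mu_j\geq b/(3km)$. This is of order $\Delta^{0.34}/\log^2\Delta$, whereas $\sqrt b\log\Delta=O(\Delta^{0.335}\log\Delta)$. Hence the deviations are $o(\mu_j)$, and also $o(\tau b/k)$. This gives (G1) and (G2), and shows that $S_{j,i}(v)=(z+o(1))\mu_j$. As $z\leq204$, (G4) follows. Finally, by (F3) the surpluses of $v$ in the bottom blocks sum to at most $0.47(z+o(1))b\leq0.48zb$, and likewise for the top blocks. This gives (G3).
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Every graph of maximum degree at most $\Delta$ is a subgraph of a $\Delta$-regular graph, so we may assume that $G$ is $\Delta$-regular. If $p\leq0.46\Delta$, then Lemma \ref{partition} and Proposition \ref{completion} give $\lambda_p^T(G)\leq\Delta+2p-2$.

Suppose from now on that $p>0.46\Delta$. We construct a labeling with values in $\{0,\dots,M\}$, where $M=\Delta+2p-1$. The \emph{mirror image} of a label $c$ is $M-c$. Put $u=\lfloor\Delta/11\rfloor$ and $w=\lceil0.0915\Delta\rceil$, and define intervals of integers
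$$J_r=[(r-1)w,rw)\quad(1\leq r\leq6),\qquad K_r=[p+ru,p+(r+1)u)\quad(1\leq r\leq9).$$
Let $J_r'$ be the mirror image of $J_r$. Since $6w\leq p+u$ and $11u\leq\Delta$, the intervals $J_1,\dots,J_6$, $K_1,\dots,K_9$, $J_6',\dots,J_1'$ are disjoint and appear in this order. The construction has five steps.

\medskip\noindent\textbf{Step 1: Partitioning the vertices.} Put each vertex independently in one of the sets $A_1,\dots,A_5$, $B_1,\dots,B_5$, each with probability $1/11-\Delta^{-1/3}$, and otherwise in $C$. By Lemmas \ref{chernoff} and \ref{lll}, there is an outcome in which every vertex has between $u-2\Delta^{2/3}$ and $u-1$ neighbors in each $A_i$ and each $B_i$, and at most $u+11\Delta^{2/3}<w$ neighbors in $C$. Write $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$.

\medskip\noindent\textbf{Step 2: Labeling the vertices.} Color the vertices of $G[A_i]$ properly with the labels in $[(i-1)u,iu)$, and those of $G[B_i]$ with their mirror images. An edge at a vertex of $A_i$ may then take any label in $K_i$ or above it. As $11u\leq\Delta$, an edge at a vertex of $B_j$ may take any label in $K_{10-j}$ or below it.

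For $v\in C$, let $a_v$ be its number of neighbors in $B$. Apply Lemma \ref{onetwo} to $G[C]$ to get $H$ and $\varphi$, and give $v$ the label $p-1+\varphi(v)$. These labels are proper on $C$ and lie strictly between the labels used on $A$ and those used on $B$. Put $n_v=a_v+\deg_H(v)$. Since $\varphi(v)\in\{n_v,n_v+1\}$, the $n_v$ smallest labels and the $\Delta-n_v$ largest labels all differ from the label of $v$ by at least $p$. Note that $4w\leq a_v\leq n_v\leq6w$.

\medskip\noindent\textbf{Step 3: The edges inside $A\cup B$.} Color the edges between $A_i$ and $B_j$ with $K_{5+i-j}$. At the vertices of $A_i$ this uses $K_i,\dots,K_{i+4}$, and at those of $B_j$ it uses $K_{6-j},\dots,K_{10-j}$. Color the edges between $B_i$ and $B_j$ (inside $B_i$ if $i=j$) with the interval in the following table.
$$\begin{array}{c|ccccc|l}
&B_1&B_2&B_3&B_4&B_5&\text{kept for edges to }C\\\hline
B_1&K_4&K_3&K_2&K_1&J_2&J_1,J_3,J_4,J_5,J_6\\
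B_2&K_3&K_2&K_1&J_1&J_3&J_2,J_4,J_5,J_6\\
B_3&K_2&K_1&J_4&J_6&J_5&J_3\\
B_4&K_1&J_1&J_6&J_5&J_4&J_2\\
B_5&J_2&J_3&J_5&J_4&J_6&J_1
\end{array}$$
For the edges inside $A$, use the same table with $J_r'$ in place of $J_r$ and $K_{10-r}$ in place of $K_r$. Each of these graphs has maximum degree at most $u-1$, so Vizing's theorem provides the colorings. The intervals in row $B_j$ are distinct, and they include $K_r$ only for $r\leq5-j$. Hence no interval is used twice at a vertex, and all the labels are permitted by Step 2.

\medskip\noindent\textbf{Step 4: The low edges at $C$.} We form three edge-disjoint bipartite graphs between $C$ and $B$, in each of which every $v\in C$ has degree exactly $w$. The first contains all the edges from $v$ to $B_5$ and some edges to $B_1$. The second contains all the edges to $B_4$ and some edges to $B_2$. The third contains all the edges to $B_3$ and some edges to $B_1$. This is possible because in each case at most $\Delta/1000$ additional edges are needed at $v$. The vertices of $B$ have degree less than $w$ in these graphs, so by K\"onig's theorem we can color them with $J_1$, $J_2$ and $J_3$ respectively. Next, color $H$ with $J_4$ using Vizing's theorem.

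Each $v\in C$ now has $a_v-3w\geq w$ uncolored edges to $B$, all going to $B_1\cup B_2$. Give these edges the list of labels in $[3w,n_v)$ which are not used by $H$ at $v$. This list has exactly $a_v-3w$ elements and lies in $J_4\cup J_5\cup J_6$. Vertices of $B$ have fewer than $w$ neighbors in $C$, so Theorem \ref{bkw} colors all these edges from their lists. Altogether, this step uses the $n_v$ smallest labels at each $v\in C$, once each. At the vertices of $B$ it uses only the intervals in the last column of the table.

\medskip\noindent\textbf{Step 5: The high edges at $C$.} Repeat Step 4 with $A$ in place of $B$, with $G[C]-E(H)$ in place of $H$, and with all labels replaced by their mirror images. This labels the remaining $\Delta-n_v$ edges at each $v\in C$ with the $\Delta-n_v$ largest labels. By Step 2, the result is a $(p,1)$-total labeling of span at most $M$.
\end{proof}

\section{Proof of Proposition \ref{fractional}}\label{sec:fractional}

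We return to the notation of Section \ref{sec:blocks}. The positions will be points of a circle, on which each block is represented by an arc. Only half of the reservoir can use a given top or bottom block. We therefore make the arcs of these blocks slightly longer, so that they receive more of the edges inside $T$. The rule for choosing a block uses three uniform random variables, one of which is the difference of the other two. We obtain them by projecting a random point of a sphere, as in the classical solution of the Colonel Blotto game \cite{GW}.

\begin{proof}[Proof of Proposition \ref{fractional}]
Put $\sigma=2/5+\tau\in[0.4,0.86]$. Let $h_j=1-\rho$ for middle blocks and $h_j=1-\sigma\rho$ for the other blocks. Set
$$\Lambda=\sum_jh_j=(1-\rho)m+2(1-\sigma)\rho(t+s),\qquad\ell=(1-\rho)d.$$
Let $\Omega=\mathbb R/\Lambda\Z$ with the uniform distribution. Divide it into consecutive arcs $\Gamma_0,\dots,\Gamma_{m-1}$ of lengths $h_0,\dots,h_{m-1}$, and let $x(y)=j$ for $y\in\Gamma_j$. Then (F1) holds. Let $A(y)$ be the closed arc of length $\ell$ centered at $y+\Lambda/2$.

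\medskip\noindent\textbf{The two gaps.} Fix $y$ and write $x=x(y)$. The distance from $y$ to either end of $A(y)$ is
$$(\Lambda-\ell)/2=(1-\sigma\rho)t+(1-\sigma)\rho s+O(1).$$
Let $\nu$ be the number of middle blocks among $x+1,\dots,x+t$. The distance from $y$ to the far end of $\Gamma_{x+t+100}$ is $(1-\sigma\rho)t-(1-\sigma)\rho\nu+O(1)$. Hence that end is followed by an arc of length
\begin{equation}\label{gap}
(1-\sigma)\rho(s+\nu)+O(1)
\end{equation}
before $A(y)$ begins. This length is positive, since $\rho s\to\infty$. Call this arc the \emph{right gap}, and define the \emph{left gap} symmetrically. Thus the arcs $\Gamma_j$ with $j\in\cF_x$ together make up $A(y)$ and the two gaps. Each gap has length at most $(1-\sigma)\rho(t+s)+O(1)$, and so meets at most $s$ arcs.

\medskip\noindent\textbf{The rule.} As $\Lambda\leq m\leq1.92d\leq2\ell$, there are vectors $\alpha,\alpha'\in\mathbb R^3$ of length $\ell/2$ with $|\alpha-\alpha'|=\Lambda/2$. Given $(y,y')$, let $\delta\in(-\Lambda/2,\Lambda/2]$ represent $y'-y$. Choose $\xi$ uniformly among the unit vectors with $\langle\alpha-\alpha',\xi\rangle=\delta$, and assign to $(y,y')$ the block whose arc contains the point
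$$P=y+\Lambda/2+\langle\alpha,\xi\rangle=y'+\Lambda/2+\langle\alpha',\xi\rangle\in\Omega.$$
We have $P\in A(y)\cap A(y')$, so this block lies in $\cF_{x(y)}\cap\cF_{x(y')}$.

By Archimedes' theorem, the projection of a uniformly random point of the unit sphere to any axis is uniform on $[-1,1]$. If $y$ is fixed and $y'$ is uniform, then $\delta$ is uniform. Hence $\xi$ is uniform on the sphere, and $P$ is uniform on $A(y)$. The same holds with $y$ and $y'$ exchanged. Define
$$D_j(y)=\mathbf 1[j\in\cF_{x(y)}]-|\Gamma_j\cap A(y)|.$$
For $j\in\cF_{x(y)}$, this equals $1-h_j$ plus the length of the part of $\Gamma_j$ covered by the gaps. Since $1-h_j\geq\sigma\rho$, (F2) follows. Moreover, $\sum_jD_j(y)=d-z-\ell=W$.

\medskip\noindent\textbf{Splitting the demands.} Let $\beta W$ and $\gamma W$ be the sums of $D_j(y)$ over the bottom blocks and the top blocks, respectively. We claim that
\begin{equation}\label{cases}
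\beta\leq(\sigma+5\eps)\tau,\qquad\text{or}\qquad\beta\leq(1+5\eps)\tau\ \text{ and }\ \gamma\geq\sigma\tau.
\end{equation}

The terms $1-h_j$ contribute at most $\sigma\rho(t+s)$ to $\beta W$. The right gap lies in the arcs with indices $x+t+101,\dots,x+t+2s$. If it meets the arc of a bottom block, then the indices $x+1,\dots,x+t$ all lie in $(-t-2s,t+s)$ modulo $m$, and so $\nu\leq s$. By \eqref{gap}, the right gap therefore contributes at most $2\rho s$. If the left gap contributes nothing, then $\beta W\leq\sigma\rho(t+s)+2\rho s$. As $W=(1-o(1))\rho d$, the first alternative in \eqref{cases} holds.

Otherwise the left gap meets the arc of a bottom block. Adding its length gives $\beta W\leq\rho(t+s)+2\rho s+O(1)$, so $\beta\leq(1+5\eps)\tau$. In this case $t+101\leq x\leq2t+3s$, so the blocks outside $\cF_x$ have indices in $[1,3t+3s+100]$. By \eqref{params}, none of them is a top block. Thus $\gamma W\geq\sigma\rho(t+s)\geq\sigma\tau W$, which proves \eqref{cases}.

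In particular $\beta\leq0.47$, and by symmetry $\gamma\leq0.47$. Set
$$\theta=\frac{1/2-\gamma}{1-\beta-\gamma}=\left(1+\frac{1/2-\beta}{1/2-\gamma}\right)^{-1}\in[0.03,0.97].$$
Let $D_j^\lo(y)$ be $0$ for bottom blocks, $\theta D_j(y)$ for middle blocks and $D_j(y)$ for top blocks, and let $D_j^\hi=D_j-D_j^\lo$. This gives (F3). Apart from the two arcs containing the ends of $A(y)$, the value of $D_j^*(y)$ depends only on whether $j$ is a bottom, middle or top block, and on whether $\Gamma_j$ lies in $A(y)$, in a gap, or in neither. This gives (F4).

Note that $\theta$ increases with $\beta$ and decreases with $\gamma$, and that $1-\tau-\sigma\tau\geq0.14$. So \eqref{cases} implies that for every $y$,
\begin{equation}\label{theta}
2\theta\leq\max\left\{\frac1{1-\sigma\tau},\ \frac{1-2\sigma\tau}{1-\tau-\sigma\tau}\right\}+O(\eps\tau).
\end{equation}

\medskip\noindent\textbf{The load on the reservoir.} It remains to prove (F5), and by symmetry we may take $*=\lo$. Fix $j$, and let $e_j$ be the number of top and bottom blocks within cyclic distance $t+100$ of $j$. The set of $y$ with $j\notin\cF_{x(y)}$ has length $(1-\rho)(2t+201)+(1-\sigma)\rho e_j$. Also, $\E|\Gamma_j\cap A(Y)|=h_j\ell/\Lambda$. Using $m-d\leq2t$, we get
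\begin{align}
\Lambda\,\E D_j(Y)&=(\Lambda-\ell)-(1-\rho)(2t+201)-(1-\sigma)\rho e_j+(1-h_j)\ell\notag\\
&\leq(1-\sigma)\rho(2t+2s-e_j)+(1-h_j)d.\label{load}
\end{align}
Note that $\Lambda\geq(1-\rho)m=(1+2\tau-O(\eps\tau))d$.

For bottom blocks there is nothing to prove. If $j$ is a top block, then $e_j\geq t$. Since $\sigma(1-\tau)=0.49-(\tau-0.3)^2$, inequality \eqref{load} gives
$$\frac2\rho\E D_j^\lo(Y)\leq\frac{2((1-\sigma)\tau+\sigma)}{1+2\tau}+O(\eps\tau)\leq\frac{0.98+2\tau}{1+2\tau}+O(\eps\tau)\leq0.99+O(\eps\tau),$$
which suffices. If $j$ is a middle block, then \eqref{load} gives
\begin{equation}\label{middle}
\frac1\rho\E D_j(Y)\leq\eta+O(\eps\tau),\qquad\text{where }\eta=1-\frac{2\sigma\tau}{1+2\tau}.
\end{equation}
We multiply $\eta$ by each of the two terms in \eqref{theta}. For the first,
$$1-\frac\eta{1-\sigma\tau}=\frac{\sigma\tau(1-2\tau)}{(1+2\tau)(1-\sigma\tau)}\geq\frac\tau{100}.$$
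For the second, substituting $\sigma=2/5+\tau$ gives
$$1-\frac{\eta(1-2\sigma\tau)}{1-\tau-\sigma\tau}=\frac{\tau(0.2+1.16\tau-1.2\tau^2-4\tau^3)}{(1+2\tau)(1-\tau-\sigma\tau)}\geq\frac\tau{100}.$$
Here we used that the cubic is concave on $[0,0.46]$ and exceeds $0.09$ at both endpoints. By \eqref{theta} and \eqref{middle}, we conclude that $\frac2\rho\E D_j^\lo(Y)\leq1-\tau/100+O(\eps\tau)$. This is at most $1-\tau/200$ when $\eps$ is small enough, which proves (F5).
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item We have not optimized the exponent $9/10$. In the second statement of Theorem \ref{main} it cannot be replaced by anything below $1/2$, because $\lambda_p^T(K_n)=n+2p-2$ for even $n>6p^2-10p+4$ \cite{HY}. Is there a constant $C$ such that $\lambda_p^T(G)\leq\Delta+2p-2$ whenever $C\sqrt\Delta\leq p\leq\Delta/2$?
\item In a clique, the labels near the ends of the range provide only $O(p^2)$ spare pairs of a vertex and an edge label. For $p$ much smaller than $\sqrt\Delta$ this is less than one pair per label. A proof of Conjecture \ref{conj} in that range will therefore have to use the single spare label at the other vertices, as is done for $p=1$ in \cite{CFS}.
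\item Havet and Yu \cite{HY} left open which of $n+2p-3$ and $n+2p-2$ equals $\lambda_p^T(K_n)$ for even $n$ between $p+5$ and $6p^2-10p+4$. By Theorem \ref{main}, it is $n+2p-3$ when $n$ is large and $n^{9/10}\leq p\leq0.46(n-1)$.
\end{itemize}

\end{document}
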